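\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ba{\bar a}
\def\ce{{\cal E}}
\def\cb{{\cal B}}
\def\cv{{\cal V}}
\def\co{{\cal O}}
\def\Tr{{\rm Tr}\,}
\def\vev#1{\left\langle #1\right\rangle}
\def\sect#1{\vspace{5ex}\noindent{\bf #1}\par\nopagebreak\vspace{3ex}}
\def\subsect#1{\vspace{2ex}\noindent{\bf #1}\par\nopagebreak\vspace{1ex}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Continuum Limit of the\\ Dynamical-Space Regular-Time Lattice}\\[10mm]
ABSTRACT
\end{center}
\begin{quotation}
We construct continuum limits of scalar fields on Shamir's Dynamical-Space Regular-Time lattice, keeping the full back-reaction of the fields on the lattice. If the mean spatial spacing is sent to zero fast enough, the fields converge along subsequences to a translation invariant, reflection positive theory on $\mathbb R^4$. Its propagator lies between two free Klein-Gordon propagators of the same mass, and the rest energy is a non-isolated end point of its spectrum. The number of fields is arbitrary. The main step is a proof that the lattice, weighted by the matter determinant, is homogeneous and has no large holes or aggregates.

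We also prove that spacetime fluctuations never bind scalar particles of different species, which excludes a Newtonian force between them. Uniqueness and Lorentz invariance of the limit remain open.
\end{quotation}

\sect{1.~~INTRODUCTION}

In a lattice model of Quantum Gravity the lattice is itself a dynamical variable. Integrating out a matter field weights each lattice by a determinant, which depends non-locally on the geometry. As a result, even a bilinear matter action defines an interacting system, and the existence of a continuum limit is not obvious. In four dimensions the evidence for such limits is mostly numerical (see ref.~\cite{al} for a review).

The Dynamical-Space Regular-Time (DSRT) lattice of Shamir~\cite{sh} poses this question in a concrete form. Every time slice carries $N$ points, whose positions in a flat torus are integrated over. Space links form the Delaunay triangulation, and time links form the optimal matching between successive slices. The action knows only which points are linked.

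Shamir proved that the model has a transfer matrix, and that the zero momentum mode of a scalar field of mass $M$ has energy $M$ in the limit of continuous time. As he pointed out, this leaves open the possibility that only finitely many states survive the limit. He conjectured that the zero momentum state is the end point of a continuous spectrum. He also gave heuristic arguments that the ground state is homogeneous and that gravity is induced. We are not aware of later work on these questions.

Much has been learned about lattices whose distribution is {\it prescribed}. The random lattice of Christ, Friedberg and Lee~\cite{cfl} has been studied numerically~\cite{abdd}. Rousselle~\cite{ro} proved that the random walk on a Delaunay triangulation converges to Brownian motion, assuming among other things ergodicity and a bound on the probability of holes. Faggionato and Tagliaferri~\cite{ft} obtained the moment bounds needed for homogenization under weaker assumptions. Andres, Slowik and Sokol~\cite{ass} proved convergence to the free field for ergodic conductances obeying a moment condition.

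Less is known when the geometry interacts. Biskup and Spohn~\cite{bs} treat dynamical conductances, but these are bounded and live on a fixed cubic lattice. Dereudre, Drouilhet and Georgii~\cite{ddg} construct Gibbs measures for local Delaunay interactions. None of these results covers the DSRT model. There, the probability of a hole is itself unknown, coordination numbers are unbounded, and moving one point may change time links across the whole slice. There is also no small coupling constant.

In this paper we show that {\it the fully dynamical model has non-trivial continuum limits}, and we control the propagator at all momenta. Three observations make this possible. First, the time links can be eliminated at a cost that is essentially independent of the density of points. Second, the points which border a large hole occupy a small volume, so that the hole can be filled at little cost in the determinant. Third, the Delaunay triangulation is scale invariant. Exchanging the contents of two cubes of different sizes therefore changes the phase space by a volume term, but the determinant only by a surface term.

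The paper is organized as follows. In sect.~2 we define the model, state the main result, and reduce the problem to a single time slice. In sect.~3 we prove that the ground state is homogeneous. In sect.~4 we construct the continuum limit, study its spectrum, and prove the absence of binding. Sect.~5 lists what remains open.

\sect{2.~~THE MODEL}

\subsect{2.1~~The partition function}

We use the model of ref.~\cite{sh}, with $n_f\ge1$ real scalar fields of fixed masses $M_i>0$. There are $T=2N_0$ time slices, separated by $a_0$, and time is periodic. Slice $t$ carries a set $X_t=\{y_{n,t}\}$ of $N$ points in a flat three-torus of side $L$. We let $\ba=L/N^{1/3}$.

A {\it hole} is an open ball which contains no point of the periodic extension of $X_t$. Two distinct points are joined by a space link if they have periodic images on the boundary of a common hole. The time links form the bijection between $X_t$ and $X_{t+1}$ of least total squared length. We call the collection of all positions a {\it geometry}.

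For a point set $X$ let $\ce_X(\phi)=\sum_{\langle uv\rangle}(\phi_u-\phi_v)^2$, summed over space links, and let $\Delta_X$ be the matrix of this form. Let $D\phi$ be the forward difference along time links, divided by $a_0$. We use the inner product $(f,g)=a_0\ba^3\sum_{n,t}f_{n,t}\,g_{n,t}$ and its norm $\|\cdot\|$. The action is $S=\frac12\sum_i(\Phi^i,K_{M_i}\Phi^i)$, where
\[
(\phi,K_M\phi)=\|D\phi\|^2+W(\phi)+M^2\|\phi\|^2,\qquad
W(\phi)=a_0\ba\sum_t\ce_{X_t}(\phi)\,. \tag{2.1}
\]
The partition function integrates $e^{-S}$ over all fields and positions. Given the geometry, the fields are independent and gaussian. The geometry has the probability distribution
\[
d\mu\ \propto\ \prod_i(\det K_{M_i})^{-1/2}\ \prod_{n,t}d^3y_{n,t}\,. \tag{2.2}
\]

We remove all cutoffs together, along any sequence such that
\[
a_0\to0,\quad L\to\infty,\quad N_0a_0\to\infty,\qquad
\Gamma\equiv\max\{N_0,\,L/a_0\}\le N^{1/2000}. \tag{2.3}
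\]
The last condition is a strong form of the requirement $\ba/a_0\to0$ of ref.~\cite{sh}. We have not tried to optimize the exponent. A test function is a real Schwartz function on $\mathbb R^4$. It is made periodic by summing over images, and is then evaluated at $(a_0t,y_{n,t})$. The smeared field is $\Phi(f)=(f,\Phi)$.

Our main result is the following. {\it There are constants $0<c_-\le c_+<\infty$, depending only on $n_f$, with this property. Every sequence obeying}~(2.3) {\it has a subsequence along which the smeared fields converge in distribution, together with all their moments. The limit is a translation invariant, reflection positive random field on $\mathbb R^4$. For almost all $(\omega,p)$, the propagator of a field of mass $M$ satisfies}
\[
\frac1{\omega^2+c_+^2p^2+M^2}\ \le\ G(\omega,p)\ \le\ \frac1{\omega^2+c_-^2p^2+M^2}\,. \tag{2.4}
\]
As $p\to0$ the two bounds meet, and give the propagator found in ref.~\cite{sh}. The proof is completed in subsect.~4.2.

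\subsect{2.2~~Decoupling the time slices}

Let $\epsilon=\ba/a_0$. For each of the $T$ allowed frequencies define
\[
s_\omega=\ba^2M^2+2\epsilon^2(1-\cos a_0\omega)\,,
\]
and let $\bar s=\ba^2M^2+2\epsilon^2$. In the limit~(2.3) we may assume $0<s_\omega\le1$. We claim that, {\it for every geometry,}
\[
\sum_t\frac1T\sum_\omega\log\det(\Delta_{X_t}+s_\omega)\ \le\ \log\det(\ba^2K_M)\ \le\ \sum_t\log\det(\Delta_{X_t}+\bar s)\,. \tag{2.5}
\]

The upper bound is Fischer's inequality, which says that the determinant of a positive matrix is at most the product of the determinants of its diagonal blocks.

For the lower bound write $\ba^2K_M=A+B$, where $B=\ba^2D^\dagger D$ and $A$ is block diagonal in time. The Golden-Thompson inequality~\cite{gt} gives $\Tr e^{-u(A+B)}\le\Tr e^{-uA}e^{-uB}$ for $u>0$. Every point has one forward and one backward time link, so $B$ acts on functions of $t$ alone as a second difference. Each diagonal block of $e^{-uB}$ is therefore a symmetric matrix with non-negative entries and with row sums $T^{-1}\sum_\omega e^{-2u\epsilon^2(1-\cos a_0\omega)}$. Its norm equals this row sum. Hence
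\[
\Tr e^{-u\ba^2K_M}\le\sum_t\frac1T\sum_\omega\Tr e^{-u(\Delta_{X_t}+s_\omega)}\,.
\]
The lower bound follows from $\log x=\int_0^\infty(e^{-u}-e^{-ux})\,du/u$.

The two bounds in~(2.5) are close. Let $\lambda$ be an eigenvalue of $\Delta_{X_t}$, and put $q=2\epsilon^2/(\lambda+\bar s)$. Pairing $\omega$ with $\omega+\pi/a_0$, we find that $\lambda$ contributes to their difference
\[
-\frac1{2T}\sum_\omega\log(1-q^2\cos^2a_0\omega)\ \le\ \frac{q^2}{2(1-q^2)}\ \le\ \frac{2\epsilon^4}{(\lambda+\ba^2M^2)^2}\,.
\]

Let $\beta=n_f/2$, and define
\[
h(X)=\overline{\log\big[s^{-1}\det(\Delta_X+s)\big]}\,,\qquad h(\emptyset)=0\,. \tag{2.6}
\]
The bar is the average over $s=s_\omega$ for all frequencies and all masses. Let $\nu$ be the distribution of $N$ points with density proportional to $e^{-\beta h}$. Up to a common constant, the weight~(2.2) lies between $\prod_te^{-\beta h(X_t)-J(X_t)}$ and $\prod_te^{-\beta h(X_t)}$, where
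\[
J(X)=\epsilon^4\sum_i\Tr(\Delta_X+\ba^2M_i^2)^{-2}. \tag{2.7}
\]
Applying Jensen's inequality to the normalization of $\mu$, we obtain
\[
d\mu\ \le\ e^{\,T\vev{J}_\nu}\prod_td\nu(X_t)\,. \tag{2.8}
\]
The time links have disappeared. An event which is sufficiently rare for $\nu$ is rare in the full model.

\sect{3.~~THE GROUND STATE}

In this section we study $\nu$. Since $h$ is scale invariant, we may choose units in which the torus has side $\ell$, the power of two with $\ell^3\le N<8\ell^3$. A {\it site} is an element of $\mathbb Z^3$, and the {\it cell} of a site $x$ is $x+[0,1)^3$. The word ``point'' is reserved for elements of $X$. The cube with center $x$ and half-side $d$ is $Q(x,d)$. If it wraps around the torus, each of its points is counted once. The constants $C,c>0$ may change from line to line, and depend only on $n_f$ unless stated otherwise.

\subsect{3.1~~Adding and removing points}

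We need five elementary properties of the triangulation. The first four are standard; see in particular refs.~\cite{ro,ft} for (d).

(a) {\it Two points in a closed ball are connected by a path whose intermediate points lie in the open ball.} Shrink the ball within itself until both points are on its boundary. If it is now a hole, they are linked. Otherwise it contains a third point. We repeat the argument for the two new pairs, and use induction on the number of interior points. In particular, the graph is connected.

(b) {\it Adding points creates no link between old points. If a set $A$ is removed, each new link joins two points of $\partial A$ which were connected by a path through $A$.} Here $\partial A$ is the set of neighbours of $A$ outside $A$. The first statement is clear. For the second, apply (a) to the hole of the new link.

(c) {\it The neighbours of a newly added point $v$ form a connected subgraph of the old graph.} Consider the old points $u$ whose closed Voronoi regions meet the new region of $v$. Since that region is connected, they form a connected subgraph. They include every neighbour of $v$. Conversely, if $z$ lies in both regions, the ball centered at $z$ and passing through $u$ is an old hole whose closure contains $v$. By (a), $u$ is a neighbour of $v$.

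(d) Call a cube {\it full} if, when it is divided into $9^3$ equal subcubes, all are occupied. Then {\it a point in the central subcube of a full cube has all its neighbours in that cube.} Indeed, if the subcubes have side $d$, a hole of radius larger than $\sqrt3d$ which touches the point would contain a whole subcube. The links of the point are thus shorter than $4d$.

(e) Call a point {\it $\varrho$-exposed} if it lies on the boundary of a hole of radius at least $\varrho$. Then {\it in a cube of side $d\ge\varrho\ge1$, at most $Cd^3/\varrho$ cells contain $\varrho$-exposed points.} The inward normal $\hat n$ of the hole obeys $\hat n\cdot e\ge1/\sqrt3$ for one of the six axis directions $e$. For $6\le j\le\varrho/4$ and $|\zeta|\le\sqrt3$ one has $|je+\zeta|^2<2\varrho\,\hat n\cdot(je+\zeta)$. The cell $j$ steps away in the direction $e$ is therefore empty. So in a row parallel to $e$, any $\lfloor\varrho/4\rfloor$ consecutive cells include at most six with points exposed in that direction. Summing over rows and directions proves (e).

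We now show that {\it the function $h$ satisfies}
\begin{align*}
0\ \le\ h(X)\ &\le\ \textstyle\sum_{v\in X}\deg v\,, \tag{3.1}\\
h(X\cup\{v\})\ &\le\ h(X)+2\deg v\,, \tag{3.2}\\
h(X\setminus A)\ &\le\ h(X)+3|\partial A|\log(1+|A|+|\partial A|)\,. \tag{3.3}
\end{align*}
Here $\deg v$ is the number of space links at $v$. It is enough to treat a single $s\in(0,1]$, and the cases where one configuration is empty follow from~(3.1).

The product of the non-zero eigenvalues of $\Delta_X$ is a positive integer, and $\log(\lambda+s)\le\lambda$. This gives~(3.1). For the rest we use two facts. The determinant of a positive form is the determinant of a diagonal block, times that of the reduced form obtained by minimizing over the variables of the block. Also, for positive matrices and $\gamma\ge1$,
\[
P'\le\gamma P,\quad{\rm rank}\,(P'-P)\le k\quad\Longrightarrow\quad\det P'\le\gamma^k\det P\,. \tag{3.4}
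\]

To prove~(3.2), let $k=\deg v$ and eliminate $\phi_v$. The block contributes $k+s$. Choosing $\phi_v=\phi_{u_0}$ for one neighbour $u_0$ and using (b), the reduced form is at most the form of $\Delta_X+s$ plus
\[
s\phi_{u_0}^2+\sum_u(\phi_u-\phi_{u_0})^2,
\]
where $u$ runs over the other neighbours. We add these terms one at a time. The first at most doubles the determinant. By (c), we can order the neighbours so that each $u$ has an old link to an earlier one, $u'$. Since $(\phi_u-\phi_{u_0})^2\le2(\phi_u-\phi_{u'})^2+2(\phi_{u'}-\phi_{u_0})^2$, each further term at most triples it. Finally, $2(k+1)3^{k-1}\le e^{2k}$.

To prove~(3.3), eliminate the variables in $A$ from $\Delta_X+s$, and call the reduced form $P$. The restriction of $\Delta_X$ to $A$ is a positive definite integer matrix, so $\det P\le\det(\Delta_X+s)$. We have $\Delta_{X\setminus A}+s\le P+\Delta'$, where $\Delta'$ comes from the new links. By (b), $\Delta'$ has rank at most $|\partial A|$. The Schwarz inequality along paths through $A$ gives $\Delta'\le|\partial A|^2(|A|+1)P$. Now apply~(3.4).

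\subsect{3.2~~Changing the number of points}

It will be useful to allow a more general weight
\[
w(X)=e^{-\beta h(X)+U(X)},\qquad U(\emptyset)=0,\qquad|U(X\cup\{v\})-U(X)|\le1\,. \tag{3.5}
\]
Let $z_n$ be the average of $w$ over $n$ independent uniform points, let $\nu^U_n$ be the corresponding weighted distribution, and let $Z_n=\ell^{3n}z_n/n!$. We will prove that, {\it uniformly in $U$,}
\[
Z_{N\pm k}\le C^kZ_N\,. \tag{3.6}
\]
Since $\ell^3\le N<8\ell^3$, it suffices to show that $z_{n\pm1}\ge cz_n$ for all $n$.

Divide the torus into $\lfloor n^{1/3}\rfloor^3$ equal cubes, and prescribe for them occupation numbers between 1 and 8 with sum $n$. Uniform points realize these numbers with probability at least $e^{-Cn}$. By (d) all degrees are then bounded, so~(3.1) gives $z_n\ge e^{-Cn}$. Also $w\le e^n$. This settles the case of bounded $n$, and shows that the density of $\nu^U_n$ relative to uniform points is at most $e^{C_1n}$.

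For large $n$, choose $\theta$ such that $4\theta e^{C_1}=1/2$, and an integer $I$ such that $(1-9^{-3})^I\le\theta$. Consider the nested partitions of the torus into $9^{3j}$ cubes, $j_0-I\le j\le j_0$, where $j_0$ is the largest integer with $9^{3j_0}\le n$.

Suppose that at each level $j<j_0$ the full cubes cover a fraction at most $\theta/I$ of the torus. A cube that is not full loses a fraction $9^{-3}$ of its volume to an empty subcube. The occupied cubes of level $j_0$ therefore cover a fraction at most $\theta+(1-9^{-3})^I\le2\theta$. There are at most $2^n$ possible sets of such cubes. The $\nu^U_n$-probability of this situation is thus at most $e^{C_1n}2^n(2\theta)^n\le1/2$.

Hence, with probability at least $1/2$, some level has at least $c_1n$ full cubes. At least half of these contain no more than $2/c_1$ points each. Their central subcubes cover a fraction $c$ of the torus and contain at least $cn$ points. By (d), (3.2) and~(3.3), adding or removing one point there multiplies $w$ by at least $c$. Now $z_{n+1}/z_n$ is the mean factor by which $w$ changes when a uniform point is added, and $z_{n-1}/z_n$ is the mean factor when a random point is removed. Both are therefore bounded below, which proves~(3.6).

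\subsect{3.3~~Holes and aggregates}

Let $R\ge4$ be a power of two. We say that $X$ is {\it $R$-regular} at the site $x$ if $Q(x,R^2)$ contains at most $R^7$ points, and does not contain the center of a hole of radius $R$. This always holds for $R\ge\ell$. Let $R_x$ be the least $R$ such that $X$ is regular at $x$ on the scale $R$ and on all larger scales.

The basic estimate of this paper is the following. {\it For every weight}~(3.5), {\it every site $x$ and every $R$,}
\[
\nu^U_N(R_x>R)\ \le\ Ce^{-cR^3}. \tag{3.7}
\]

As in Ruelle's superstability estimates~\cite{ru}, we look at the largest irregular scale. It is enough to bound, for large $R$, the probability that $X$ is $2R$-regular but not $R$-regular at $x$. We assume this from now on. All the cubes used below lie well inside $Q(x,4R^2)$. They therefore contain at most $(2R)^7$ points, and links which start in them are shorter than $4R$.

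Call a point {\it crowded} if its cell contains more than $R^{1/4}$ points. For a site $z\in Q(x,R^2)$, let $m_j$ be the number of crowded points in $Q(z,10jR)$. Let $\delta>0$ be a constant to be fixed later. For some $z$, one of two things must happen:
\begin{itemize}
\item[(i)] $m_1\ge\delta R^3$;
\item[(ii)] $m_1<\delta R^3$, and a hole of radius $R$ is centered within unit distance of $z$.
\end{itemize}
Indeed, if $Q(x,R^2)$ has more than $R^7$ points, then at least half of them are crowded, and $m_1\ge cR^4$ for some $z$. Otherwise there is a hole. There are $O(R^6)$ choices of $z$, so we may fix $z$.

{\it In case}~(i) {\it we remove points.} Let $\eta=1/(400\beta)$, and let $j$ be the first index with $m_{j+1}\le(1+\eta)m_j$. Put $m=m_j$. Then
\[
m\ge(1+\eta)^{j-1}\delta R^3. \tag{3.8}
\]
This growth cannot pass $(2R)^7$, so $j\le C\log R$. Let $A$ be the set of all points in $Q(z,10jR)$.

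The set $\partial A$ lies in $Q(z,10(j+1)R)$, so it has at most $\eta m$ crowded points. Any point of $\partial A$ is either within distance $2R^{1/2}$ of the surface of $Q(z,10jR)$, or is $R^{1/2}$-exposed. By (e), such points occupy at most $Cj^3R^{5/2}$ cells. Thus $\partial A$ has at most $Cj^3R^{11/4}$ uncrowded points. By~(3.8) this is less than $\eta m$ for large $R$. Hence $|\partial A|\le2\eta m$, and~(3.3) gives
\[
w(X)\ \le\ e^{|A|}R^{50\beta\eta m}\,w(X\setminus A)\ =\ e^{|A|}R^{m/8}\,w(X\setminus A)\,.
\]

We now integrate over $A$ and over $X\setminus A$ separately. The cube has $\kappa\le(20jR)^3$ cells. The $m$ crowded points lie in at most $mR^{-1/4}$ of them, which can be chosen in at most $2^\kappa$ ways. Let $k$ be the number of uncrowded points of $A$. For given $j$ and $m$, the probability is at most
\[
\sum_k\frac{Z_{N-m-k}}{Z_N}\;e^{m+k}R^{m/8}\;\frac{\kappa^k}{k!}\;2^\kappa\,\frac{(mR^{-1/4})^m}{m!}\ \le\ e^{C\kappa}\,(CR^{-1/8})^m, \tag{3.9}
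\]
where we used~(3.6). By~(3.8), $\kappa\le Cm/\delta$. Summing over $j$ and $m\ge\delta R^3$, case~(i) has probability at most $e^{-R^3}$ once $R$ exceeds a constant depending on $\delta$.

{\it In case}~(ii) {\it we fill the hole}, proceeding from coarse to fine. Let $d=R/100$. For $i\ge0$, tile the cube $Q_i=Q(z,d(1+8\cdot2^{-i}))$ by $n_i=(2^{i+1}+16)^3$ cubes of side $2^{-i}d$. All the $Q_i$ lie inside the hole, within distance $0.16R$ of $z$. For $i=0,1,\ldots,i_0$ in turn, add one point to each tile of $Q_i$, in any order. The number of new points is $k=\sum_in_i$. The set of allowed sequences has volume
\[
\prod_in_i!\,(2^{-i}d)^{3n_i}\ \ge\ (cR^3)^k.
\]

We bound the degree of each point at the moment it is added. An old neighbour of a point of level zero lies in $Q(z,10R)$ and is $0.4R$-exposed. By (e), there are at most $\delta R^3+CR^{9/4}\le2\delta R^3$ such points. Since $n_0$ is a constant, the degrees at level zero sum to at most $C(1+\delta R^3)$.

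A point of level $i\ge1$ lies in the central subcube of a full cube made of tiles of $Q_{i-1}$. By (d), its neighbours are new points in that cube. Each new point belongs to a bounded number of these cubes. The degrees at level $i$ therefore sum to at most $C(n_0+\cdots+n_i)\le Cn_i$.

By~(3.2), the filling multiplies $w$ by at least $e^{-C(k+\delta R^3)}$. The new points can be recognized as the points in $Q_0$, so integrating over $X$ and over the fillings gives a lower bound on $Z_{N+k}$. Case~(ii) thus has probability at most
\[
e^{C(k+\delta R^3)}\,\frac{k!}{(cR^3)^k}\,\frac{Z_{N+k}}{Z_N}\ \le\ e^{C\delta R^3}\Big(\frac{C_2k}{R^3}\Big)^k, \tag{3.10}
\]
with constants independent of $\delta$. Take the largest $i_0$ for which $C_2k\le R^3/e$. Then $k\ge cR^3$. We now fix $\delta$ so small that~(3.10) is at most $e^{-cR^3}$. This completes the proof of~(3.7).

\subsect{3.4~~Homogeneity}

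Let $R_*$ and $r$ be the largest powers of two not exceeding $\ell^{1/300}$ and $\ell^{1/2}$ respectively. Partition the torus into {\it blocks} $\cb$ of side $r$, and let $n(\cb)$ be the number of points in $\cb$. We call $X$ {\it good} if, for all sites and blocks,
\[
R_x\le R_*\,,\qquad\sum_{x\in\cb}R_x^{16}\le C_0r^3,\qquad
\Big|\frac{n(\cb)\,\ell^3}{Nr^3}-1\Big|\le\ell^{-1/10}. \tag{3.11}
\]
We claim that, {\it for a suitable $C_0$ and large $\ell$,}
\[
\nu(X\mbox{ is not good})\ \le\ \exp(-c\,\ell^{1/100})\,. \tag{3.12}
\]

For the first condition this follows from~(3.7), summed over $x$.

For the second, define $R'_x$ like $R_x$, but testing only the scales below $R_*$. Then $R'_x\le\min\{R_x,R_*\}$, and $R'_x=R_x$ if the first condition holds. Let $\Sigma=\sum_{x\in\cb}(R'_x)^{16}$. Adding one point affects $O(R_*^6)$ terms, and so changes $\Sigma$ by at most $CR_*^{22}$. Hence $U=\vartheta\,(\Sigma(X)-\Sigma(\emptyset))$ is allowed in~(3.5), with $\vartheta=cR_*^{-22}$. By Jensen's inequality and~(3.7),
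\[
\log\vev{e^{\vartheta\Sigma}}_\nu\ \le\ \vartheta\vev{\Sigma}_{\nu^U_N}\ \le\ (C_0-1)\,\vartheta r^3
\]
for a constant $C_0$. Therefore $\nu(\Sigma>C_0r^3)\le e^{-\vartheta r^3}\le e^{-\ell}$.

For the third condition we use scale invariance. Take two non-adjacent blocks $\cb$ and $\cb'$. Let $\cb''$ be $\cb'$ dilated about its center by the factor $1+\xi$, where $\xi=r^{-1/4}$. Let $\sigma$ exchange $\cb$ and $\cb''$ by a translation and a dilation, leaving the rest of the torus fixed. Acting on all $N$ points, $\sigma$ has the Jacobian
\[
(1+\xi)^{3[n(\cb)-n(\cb'')]}.
\]

Assume the first condition in~(3.11). Then $X$ has no hole of radius $R_*$, and each cell has at most $R_*^7$ points. Consider a point at distance more than $2R_*$ from the surfaces of $\cb$ and $\cb''$. On the ball of radius $2R_*$ around it, $\sigma$ is a similarity. The holes touching the point therefore correspond exactly to the holes touching its image, and it keeps its neighbours.

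The remaining points number at most $Cr^2R_*^8$, and this bounds the rank of $\Delta_{\sigma X}-\Delta_X$. Since the graph is connected, $\Delta_{\sigma X}\le N^3\Delta_X$. By~(3.4), $h(\sigma X)\le h(X)+Cr^2R_*^8\log\ell$. The image of any event under $\sigma$ has probability at most one, and so
\[
\nu\Big(\max_xR_x\le R_*,\ \ n(\cb)\ge n(\cb'')+\xi r^3\Big)\ \le\ \exp\big(Cr^2R_*^8\log\ell-r^{5/2}\big)\ \le\ e^{-\ell}. \tag{3.13}
\]
Outside this event, $n(\cb)\le n(\cb')+C\xi R_*^7r^3$. Adjacent blocks can be compared through a third one. Since $\xi R_*^7=o(\ell^{-1/10})$, the third condition follows, and~(3.12) is proved.

\subsect{3.5~~Return to the full partition function}

To use~(2.8) we need a lower bound on the eigenvalues of $\Delta_X$. Given a function $\phi$ on $X$, let $\hat\phi(x)$ be its value at the point nearest to the site $x$. Let $O_x$ be the difference between its largest and smallest values in the closed ball of radius $R_x+2$ around $x$. Then $O_x$ bounds $|\hat\phi(x)-\hat\phi(x')|$ for adjacent sites, as well as $|\phi_v-\hat\phi(x)|$ for $v$ in the cell of $x$.

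By (a) and the Schwarz inequality, $O_x^2$ is at most $R_x^7$ times the part of $\ce_X(\phi)$ which comes from that ball. A link at distance $d$ from $x$ contributes only if $R_x+2\ge d$. Since $(1+d)^{-9}$ is summable over sites,
\[
\sum_xR_x^{-16}O_x^2\ \le\ C\,\ce_X(\phi)\,. \tag{3.14}
\]

Partition the torus into cubes whose side $d$ is a power of two. Let $\bar\phi$ equal, on each cube, the average of $\hat\phi$ over its sites. Put $\bar R=\max_xR_x$. Eq.~(3.14) and the Poincar\'e inequality of the cubic lattice give
\[
\sum_{v\in X}(\phi-\bar\phi)_v^2+\sum_x(\hat\phi-\bar\phi)_x^2\ \le\ C\bar R^{23}d^2\,\ce_X(\phi)\,. \tag{3.15}
\]

The condition $\bar\phi=0$ imposes $(\ell/d)^3$ linear constraints. By the minimax principle, the $k$-th non-zero eigenvalue of $\Delta_X$ is therefore at least $c\bar R^{-23}k^{2/3}\ell^{-2}$. The sum over $k$ in~(2.7) converges, and $\epsilon\ell\le L/a_0$. The zero mode contributes $(a_0M_i)^{-4}$, which is at most $\Gamma^4$ once $LM_i\ge1$. Thus $J\le C\bar R^{46}\Gamma^4$. Using~(3.7) and~(2.3),
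\[
T\vev J_\nu\ \le\ C\Gamma^5(\log\ell)^{46}\ \le\ CN^{1/400}(\log\ell)^{46}.
\]
This is negligible compared to the exponent in~(3.12). We conclude that {\it in the full DSRT model, in the limit}~(2.3),
\[
\mu(\mbox{some time slice is not good})\ \le\ \exp(-cN^{1/300})\,. \tag{3.16}
\]

A geometry will be called good if all its slices are. Two good slices can be matched so that all but a fraction $C\ell^{-1/10}$ of the points stay inside their block. The optimal matching is at least as efficient. Returning to physical units, the velocity $\dot Y$ along the time links therefore obeys, at every time step,
\[
N^{-1}\sum_n|\dot Y_{n,t}|^2\ \le\ C\Gamma^2\ell^{-1/10}\ \le\ CN^{-1/40}. \tag{3.17}
\]
Eqs.~(3.16) and~(3.17) establish the homogeneity of the ground state and the smoothness of the world lines, both of which were argued heuristically in ref.~\cite{sh}.

\sect{4.~~THE CONTINUUM LIMIT}

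\subsect{4.1~~The propagator in a good geometry}

For a test function $f$ with Fourier transform $\tilde f$, define
\[
V_\pm(f;M)=\int\frac{d\omega\,d^3p}{(2\pi)^4}\ \frac{|\tilde f(\omega,p)|^2}{\omega^2+c_\pm^2p^2+M^2}\,.
\]
We will prove that {\it there are constants $c_\pm$, depending only on $n_f$, such that for every fixed $f$ and $M>0$, uniformly over good geometries,}
\[
V_+(f;M)-o(1)\ \le\ (f,K_M^{-1}f)\ \le\ V_-(f;M)+o(1)\,. \tag{4.1}
\]
Here $M$ need not be one of the masses in the action.

In physical units a cell has side $b=L/\ell$, with $\ba\le b<2\ba$. By~(2.3), the side of a block is $rb=O(\ell^{-0.49})$, and the spacetime volume is $\cv=Ta_0L^3=O(\ell^{0.006})$. The error estimates below may depend on $M$ and on the test functions, and are uniform on bounded sets of the latter.

By~(3.11), replacing the sum over points in $(f,g)$ by a space integral causes an error $O(\cv\ell^{-1/10})$. Hence $(f,g)\to\int fg$. Along a time link, the difference quotient of a test function $g$ differs from its difference quotient at fixed position by $O(|\dot Y|)$. By~(3.17), $\|\dot Y\|^2\le C\cv N^{-1/40}\to0$. Therefore
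\[
\|Dg-\dot g\|\to0\,,\qquad\|D^\dagger g+\dot g\|\to0\,. \tag{4.2}
\]

At most $R_x^{14}$ links start in the cell of $x$, and each is shorter than $2bR_x$. We bound $\nabla g$ by its maximum near each block and use the second condition in~(3.11). This gives
\[
W(g)\ \le\ c_+^2\int|\nabla g|^2+o(1)\,, \tag{4.3}
\]
with a constant $c_+$ determined by $C_0$. Now $(f,K_M^{-1}f)\ge2(f,g)-(g,K_Mg)$ for all $g$. Choosing $g=(-\partial_t^2-c_+^2\nabla^2+M^2)^{-1}f$, which is again a test function, proves the lower bound in~(4.1).

For the upper bound, let $\phi$ be any lattice function with $(\phi,K_M\phi)=1$, and let $g$ be a test function. We first show that, uniformly in $\phi$,
\[
(\nabla^2g,\phi)=a_0b^3\sum_{t,x}(\nabla_b^2g)\,\hat\phi+o(1)\,, \tag{4.4}
\]
where $\nabla_b$ is the difference quotient on the cubic lattice of sites. Let $\bar\phi$ be the block average of $\hat\phi$. We pass from the left side to the right side in four steps:
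\begin{itemize}
\item Replace $\phi$ by $\bar\phi$. By~(3.15), the error is $O(\cv^{1/2}R_*^{12}\,rb)$, and $\|\bar\phi\|=O(1)$.
\item Replace the sum over points by the sum over sites. By~(3.11), the error is $O(\cv^{1/2}\ell^{-1/10})$.
\item Replace $\bar\phi$ by $\hat\phi$. The error is the same as in the first step.
\item Replace $\nabla^2g$ by $\nabla_b^2g$. The error is $O(\cv^{1/2}b)$.
\end{itemize}
All four errors tend to zero.

After summation by parts, the sum in~(4.4) is bounded in absolute value by
\[
\sqrt3\,a_0b^2\sum_{t,x}|\nabla_bg|\,O_x\ \le\ \sqrt3\,\Big(a_0b^3\sum_{t,x}R_x^{16}|\nabla_bg|^2\Big)^{1/2}\Big(a_0b\sum_{t,x}R_x^{-16}O_x^2\Big)^{1/2}.
\]
We apply~(3.11) to the first factor and~(3.14) to the second. Writing $\|\cdot\|_2$ for the norm of $L^2(\mathbb R^4)$, we find
\[
|(\nabla^2g,\phi)|\ \le\ c_-^{-1}\,\|\nabla g\|_2\,W(\phi)^{1/2}+o(1)\,, \tag{4.5}
\]
with a constant $c_->0$ determined by $C_0$.

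Now take $g=(-\partial_t^2-c_-^2\nabla^2+M^2)^{-1}f$. By~(4.2), $(-\ddot g,\phi)=(\dot g,D\phi)+o(1)$. Hence
\[
(f,\phi)\ \le\ \|\dot g\|_2\|D\phi\|+c_-\|\nabla g\|_2W(\phi)^{1/2}+M^2\|g\|_2\|\phi\|+o(1)\,.
\]
By the Schwarz inequality and~(2.1), this is at most $V_-(f;M)^{1/2}+o(1)$. The supremum of $(f,\phi)^2$ over our $\phi$ is $(f,K_M^{-1}f)$, and~(4.1) is proved.

\subsect{4.2~~The limiting field}

Given the geometry, $\Phi(f)$ is gaussian with variance $(f,K_M^{-1}f)$. For any geometry this variance is at most $M^{-2}\|f\|^2=O(\cv)$. By~(3.16), geometries which are not good make a vanishing contribution to every moment. So~(4.1) gives, for all $k\ge1$,
\[
V_+(f;M)^k-o(1)\ \le\ \frac{\vev{\Phi(f)^{2k}}}{(2k-1)!!}\ \le\ V_-(f;M)^k+o(1)\,. \tag{4.6}
\]

Choose a subsequence along which $\vev{\exp i\sum_j\Phi^j(f_j)}$ converges for a countable dense set of test functions. By~(4.6), $\limsup\vev{\Phi(f-f')^2}\le M^{-2}\|f-f'\|_2^2$. The convergence thus extends to all test functions, and the limit is continuous and of positive type. By the Minlos theorem~\cite{gj}, it is the characteristic functional of a probability measure on tempered distributions. All moments are bounded by~(4.6), so they converge too.

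The lattice model is invariant under space translations, and under time translations by multiples of $a_0$. The limit is therefore invariant under all translations. Given the variables on the slices $0$ and $N_0$, the two halves of the lattice are independent, and their distributions are mirror images. This is the reflection positivity of ref.~\cite{sh}, and it passes to the limit.

Finally, the limiting covariance is a bounded, translation invariant form on $L^2(\mathbb R^4)$. It is thus given by a Fourier multiplier $G(\omega,p)$, and the case $k=1$ of~(4.6) is eq.~(2.4). This completes the proof of the main result.

\subsect{4.3~~The spectrum}

Reflection positivity provides a Hilbert space and a hamiltonian $H\ge0$~\cite{gj}. Let $u$ be a real Schwartz function on $\mathbb R^3$ with $\int u^2=1$, and write $[F]_u=(2\pi)^{-3}\int d^3p\,|\tilde u|^2F$. By~(2.4), the correlator
\[
G_u(t)=\int\frac{d\omega}{2\pi}\,e^{i\omega t}\,[G(\omega,p)]_u
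\]
is continuous and vanishes at infinity. The spectral theorem for $H$ gives a positive measure $\rho_u$ on $E>0$ such that
\[
G_u(t)=\int\rho_u(dE)\,\frac{e^{-E|t|}}{2E}\,,\qquad[G(\omega,p)]_u=\int\frac{\rho_u(dE)}{\omega^2+E^2}\,. \tag{4.7}
\]
We will prove that {\it $\rho_u$ is a probability measure carried by $E>M$, and that}
\[
\int(E^2-M^2)\,\rho_u(dE)\le c_+^2\,[p^2]_u\,,\qquad
\int\frac{\rho_u(dE)}{E^2-M^2}\le c_-^{-2}\,[p^{-2}]_u\,. \tag{4.8}
\]

By~(2.4), $\omega^2[G]_u\to1$ as $\omega\to\infty$, so $\rho_u$ has total mass one. The lower bound in~(2.4) then gives
\[
\int\frac{\omega^2E^2}{\omega^2+E^2}\,\rho_u(dE)=\omega^2\big(1-\omega^2[G]_u\big)\le M^2+c_+^2[p^2]_u\,.
\]
Letting $\omega\to\infty$ proves the first inequality.

The second needs imaginary frequencies, which we reach by the exponential weight method of Combes and Thomas~\cite{ct}. Fix $0<\alpha<M$, and $M'>0$ with $M'^2<M^2-\alpha^2$. Let $f=\chi(t)u(x)$, where $\chi\ge0$ is smooth, has compact support, and $\int\chi^2=1$. Choose a smooth $\psi(t)$ of compact support, with $|\dot\psi|\le\alpha$ and $\psi=\alpha t$ on the support of $\chi$. On a time link with ends $0$ and $1$,
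\[
(e^{\psi_1}\phi_1-e^{\psi_0}\phi_0)(e^{-\psi_1}\phi_1-e^{-\psi_0}\phi_0)\ \ge\ (\phi_1-\phi_0)^2-(\cosh\alpha a_0-1)(\phi_0^2+\phi_1^2)\,.
\]
Space links are unaffected by $\psi$. So for small $a_0$, in every geometry,
\[
(\phi,e^\psi K_Me^{-\psi}\phi)\ \ge\ (\phi,K_{M'}\phi)\,.
\]
For $\phi=e^\psi K_M^{-1}e^{-\psi}f$ the left side is $(\phi,f)$. The Schwarz inequality then gives
\[
(e^\psi f,K_M^{-1}e^{-\psi}f)=(\phi,f)\ \le\ (f,K_{M'}^{-1}f)\,.
\]

We average over geometries and take the limit, using~(3.16) and~(4.1). The result is
\[
\int dt\,dt'\,\chi(t)\chi(t')\,e^{\alpha(t-t')}G_u(t-t')\ \le\ V_-(f;M')\ \le\ c_-^{-2}[p^{-2}]_u\,.
\]
We now spread $\chi$ by dilation. Since $G_u\ge0$, Fatou's lemma gives the same bound for $\int dt\,e^{\alpha t}G_u(t)$. This bound is finite. By~(4.7), $\rho_u$ has no weight at $E\le\alpha$, and $\int\rho_u(dE)/(E^2-\alpha^2)\le c_-^{-2}[p^{-2}]_u$. Letting $\alpha\to M$ completes the proof.

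To see what~(4.8) means, let $\tilde u$ be supported in $k\le|p|\le2k$. By Markov's inequality, at least half of $\rho_u$ lies in the window
\[
\tfrac14c_-^2k^2\ \le\ E^2-M^2\ \le\ 16\,c_+^2k^2. \tag{4.9}
\]
This holds for every $k>0$. Thus {\it $E=M$ is the lower end of the scalar spectrum, it carries no weight, and it is an accumulation point of that spectrum}. The energies of wave packets follow the relativistic dispersion law up to constant factors. In particular, the limit has infinitely many states below any energy larger than $M$. This establishes the conjecture of ref.~\cite{sh} that the zero momentum state is not isolated. It does not exclude gaps or discrete levels above $M$.

\subsect{4.4~~Absence of binding}

A standard test for gravity on a dynamical lattice is whether two scalar particles bind. In simulations of dynamical triangulations they do~\cite{bsm,dlsu}. In the DSRT model the test can be carried out exactly, for any values of the cutoffs. As in the mass inequalities of lattice gauge theory~\cite{wvw}, we bound the propagator separately in each configuration.

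The matrix $K_M$ is positive definite and its off-diagonal entries are non-positive, so $K_M^{-1}$ has non-negative entries. On functions of $t$ alone, $K_M$ is the operator of a lattice harmonic oscillator, which is the content of the Ward identity of ref.~\cite{sh}. Consequently, all row and column sums of the block of $K_M^{-1}$ between the slices $t$ and $t'$ equal $a_0G_{t-t'}$. Here, for $|t|\le N_0$,
\[
G_t=\frac{a_0\cosh\big(Ea_0(N_0-|t|)\big)}{2\sinh(Ea_0)\,\sinh(Ea_0N_0)}\,,\qquad\sinh\frac{a_0E}2=\frac{a_0M}2\,. \tag{4.10}
\]
The operator norm of the block is therefore exactly $a_0G_{t-t'}$, {\it whatever the geometry}. Let $E_i$ be the value of $E$ for the mass $M_i$.

Let $\co$ and $\co'$ be polynomials in the fields on a bounded time interval, whose coefficients are bounded functions of the geometry. Assume that both are odd in each of $\Phi^1,\ldots,\Phi^k$. Let $\co'_\tau$ be $\co'$ translated by a time $0\le\tau\le N_0a_0$. Then {\it there is a constant $C_\co$, independent of $\tau$ and $N_0$, such that}
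\[
|\vev{\co\,\co'_\tau}|\ \le\ C_\co\,e^{-(E_1+\cdots+E_k)\tau}. \tag{4.11}
\]

Indeed, fix the geometry and use Wick's theorem. Each term contains, for every $i\le k$, at least one propagator of $\Phi^i$ which joins $\co$ to $\co'_\tau$. By~(4.10), this propagator is $O(e^{-E_i\tau})$ and all the others are bounded, uniformly in the geometry. Averaging gives~(4.11). The product of the $k$ zero momentum modes attains this rate. The lowest energy in this sector is thus exactly $E_1+\cdots+E_k$.

For polynomials in smeared fields of compact support, the constant is uniform over good geometries in the limit~(2.3). Hence~(4.11) holds in the continuum with $E_i=M_i$. By the gaussian moment bounds~(4.6) such polynomials are dense, and so $H\ge M_1+\cdots+M_k$ in this sector.

A Newtonian potential $-G_NM_1M_2/r$ would produce a state below $M_1+M_2$ for every $G_N>0$. The DSRT model with the action~(2.1) therefore does not have Newtonian gravity as its non-relativistic limit. Notice that the lattice proof of~(4.11) uses nothing about $\mu$ except positivity. It is unaffected by additional heavy fields, by the improved measure of ref.~\cite{sh}, or by any real ``pure gravity'' action.

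\sect{5.~~CONCLUSIONS}

The DSRT lattice supports a continuum quantum field theory, for any number of scalar fields and with no adjustment of couplings. The matter determinant does not destroy the homogeneity of the lattice, and excitations of every momentum survive the limit.

On the other hand, the interaction induced by spacetime does not bind. The reason is the one that makes the rest energy exact: all points have the same weight, and the time links are one-to-one and of equal strength. The rate at which a particle at rest evolves is then independent of the geometry. A version of the model which contains gravity will have to relax these features.

Several questions remain open. We have proved convergence only along subsequences, and we have not shown that the limit is gaussian or that one can take $c_-=c_+$. If one can, then~(4.6) identifies each limiting field as the Lorentz invariant free field, with spectrum $E^2=M^2+c_+^2p^2$. We expect this to hold whenever the one-slice measure $\nu$ has a unique phase. Uniqueness should not be taken for granted, since determinant weights can produce coexisting phases even on a regular lattice~\cite{bk}. It would also be desirable to weaken~(2.3) to the condition $\ba/a_0\to0$.

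\end{document}
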